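\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\S{{\mathcal S}}
\newcommand\fp{\mathrm{fp}}
\newcommand\exc{\mathrm{exc}}

\title[Fixed points and excedances: a short proof]
{Fixed points and excedances in restricted permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Elizalde's theorem that fixed points and
excedances have the same joint distribution on 321-avoiding and on
132-avoiding permutations. Both distributions satisfy two elementary
identities, and these identities have only one solution. The proof
works directly on permutations, without lattice paths, tableaux or
power series.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\S_n$ be the set of permutations
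$\pi=\pi_1\cdots\pi_n$ of $[n]$, with $\S_0$ consisting of the empty
permutation. Three entries $\pi_i,\pi_j,\pi_k$ with $i<j<k$ form an
\emph{occurrence of 321} if $\pi_i>\pi_j>\pi_k$, and an
\emph{occurrence of 132} if $\pi_i<\pi_k<\pi_j$. For
$\sigma\in\{321,132\}$, let $\S_n(\sigma)$ be the set of $\pi\in\S_n$
that \emph{avoid} $\sigma$, that is, have no occurrence of it. Both
patterns are involutions, so both sets are closed under
$\pi\mapsto\pi^{-1}$.

A position $i$ is a \emph{fixed point}, an \emph{excedance} or a
\emph{weak excedance} of $\pi$ when $\pi_i=i$, $\pi_i>i$ or
$\pi_i\ge i$, respectively. The fixed points are counted by $\fp(\pi)$
and the excedances by $\exc(\pi)$.

Robertson, Saracino and Zeilberger \cite{RSZ} discovered that $\fp$ is
equidistributed on $\S_n(321)$ and $\S_n(132)$. Elizalde \cite{Eli}
extended this to the pair $(\fp,\exc)$, by computing the diagonal of an
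algebraic series with the help of a computer. Elizalde and Pak
\cite{EP} then found a bijective proof that goes through the RSK
correspondence, Dyck paths and a matching algorithm. Bloom and Saracino
\cite{BS1,BS2} gave two proofs that a bijection of Robertson preserves
both statistics, the second by means of templates made of nested
L-shapes, and Saracino \cite{Sar} showed that the two bijections agree
up to symmetry. The simplest earlier proof we know is due to Elizalde
and Deutsch \cite{ED}. It encodes each class by Dyck paths, translates
the statistics, applies a further bijection that reads a path in
zigzag, and compares two algebraic generating functions.

In all these proofs one has to compute the excedance distribution on
$\S_n(132)$, or else carry it over to another family of objects. Here
we do neither. A permutation with a fixed point splits into two smaller
ones, so by induction only the derangements are in question. Their
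distribution is then forced by a symmetry that holds inside each class:
weak excedances are distributed as excedances plus one. For
$\S_n(132)$, this symmetry appears at the end of \cite{Eli} as a
consequence of the theorem. Our contribution is to notice that it has a
direct proof of a few lines (Proposition~\ref{prop:132B}), and that the
theorem can be deduced from it (Lemma~\ref{lem:unique}). The other
ingredients are versions of known constructions. They are credited
where they appear, and all of them are proved here.

\section{Statement of the main theorem}\label{sec:main}

For $\sigma\in\{321,132\}$, set
$$P^\sigma_n(x,q)=\sum_{\pi\in\S_n(\sigma)}x^{\fp(\pi)}q^{\exc(\pi)}.$$

\begin{theorem}[Elizalde \cite{Eli}]\label{th:main}
We have $P^{321}_n(x,q)=P^{132}_n(x,q)$ for every $n\ge0$. That is, for
all $i$ and $j$, the sets $\S_n(321)$ and $\S_n(132)$ contain equally
many permutations with $i$ fixed points and $j$ excedances.
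\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{lem:unique}
At most one sequence of polynomials $P_n\in\mathbb{Z}[x,q]$ has $P_0=1$
and satisfies, for all $n\ge1$,
\begin{align}
\frac{\partial}{\partial x}P_n(x,q)&=\sum_{a+b=n-1}P_a(x,q)\,P_b(x,q),
\tag{A}\label{A}\\
P_n(q,q)&=q\,P_n(1,q).\tag{B}\label{B}
\end{align}
\end{lemma}

\begin{proof}
Suppose that two such sequences agree in all indices less than $n$. By
\eqref{A}, the difference of their $n$-th terms is a polynomial
$\Delta(q)$ in $q$ alone. By \eqref{B}, $\Delta(q)=q\Delta(q)$. Hence
$\Delta=0$.
\end{proof}

So it is enough to verify \eqref{A} and \eqref{B} for each pattern,
which we do in sections \ref{sec:321} and~\ref{sec:132}. Let us first
say what the two identities mean.

Fix $\sigma$ and $n\ge1$. A \emph{marked permutation} is a permutation
$\pi\in\S_n(\sigma)$ together with a chosen fixed point $k$. A
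\emph{$\sigma$-pair} is an element $(\alpha,\beta)$ of
$\S_a(\sigma)\times\S_b(\sigma)$, for some $a,b\ge0$ with $a+b=n-1$.
The left side of \eqref{A} is the sum of $x^{\fp(\pi)-1}q^{\exc(\pi)}$
over all marked permutations. Thus \eqref{A} follows from any bijection
$(\alpha,\beta)\mapsto(\pi,k)$ from $\sigma$-pairs to marked
permutations such that
\begin{equation}\label{add}
\fp(\pi)=\fp(\alpha)+\fp(\beta)+1,\qquad
\exc(\pi)=\exc(\alpha)+\exc(\beta).
\end{equation}
Identity \eqref{B} says that $\fp+\exc$ and $\exc+1$ are
equidistributed on $\S_n(\sigma)$.

For $\alpha\in\S_a$ and $\beta\in\S_b$, we use the notation
$\alpha\oplus\beta=(\alpha_1,\ldots,\alpha_a,\beta_1+a,\ldots,\beta_b+a)$.

\section{The two identities for 321-avoiding permutations}\label{sec:321}

If $\pi\in\S_n(321)$, then
\begin{equation}\label{inv}
i<j\ \text{ and }\ \pi_i>\pi_j\quad\Longrightarrow\quad
\pi_i>i\ \text{ and }\ \pi_j<j.
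\end{equation}
Indeed, $\pi_i$ is larger than $\pi_j$ and, since there is no 321,
larger than the $i-1$ entries before it. Likewise, $\pi_j$ is smaller
than $\pi_i$ and than the $n-j$ entries after it.

\begin{prop}\label{prop:321}
The polynomials $P_n^{321}$ satisfy \eqref{A} and \eqref{B}.
\end{prop}

\begin{proof}
Send a 321-pair $(\alpha,\beta)$ to $\pi=\alpha\oplus1\oplus\beta$,
marked at $k=a+1$. Then $\pi$ avoids 321, equations \eqref{add} hold,
and the map is injective. It is onto because, by \eqref{inv}, a fixed
point has only smaller entries before it and only larger ones after it.
This proves \eqref{A}.

For subsets $I,J\subseteq[m]$ of equal size, write $I\le J$ if, for
each $r$, the $r$-th smallest element of $I$ is at most the $r$-th
smallest element of $J$. This is the same as
$|I\cap[s]|\ge|J\cap[s]|$ for all $s$, so taking complements in $[m]$
reverses the order.

To $\pi\in\S_n(321)$ attach the subsets $I=\{i:\pi_i>i\}$ and
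$J=\{\pi_i-1:i\in I\}$ of $[n-1]$. By \eqref{inv}, $\pi$ is increasing
on $I$ and on $[n]\setminus I$. Hence $I\le J$, and $(I,J)$ determines
$\pi$. Conversely, given $I\le J$ in $[n-1]$, put $V=\{j+1:j\in J\}$,
and let $\pi$ map $I$ onto $V$ and $[n]\setminus I$ onto
$[n]\setminus V$, both increasingly. Being a union of two increasing
subsequences, $\pi$ avoids 321. Each element of $I$ is an excedance,
and there are no others because $I\le V$ gives
$[n]\setminus V\le[n]\setminus I$. So $\S_n(321)$ is in bijection with
the pairs $I\le J$ of subsets of $[n-1]$, and $\exc(\pi)=|I|$.

The involution $(I,J)\mapsto([n-1]\setminus J,\,[n-1]\setminus I)$ now
shows that $\exc+1$ and $n-\exc$ are equidistributed on $\S_n(321)$.
Since $n-\exc(\pi)=\fp(\pi^{-1})+\exc(\pi^{-1})$, this proves
\eqref{B}.
\end{proof}

The facts in this section are known. The splitting at a fixed point is
used in \cite{RSZ}, the sets $I,J$ are the data behind the bijection of
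Billey, Jockusch and Stanley \cite[p.~361]{BJS} (see also \cite{Rei}),
and a bijective proof of \eqref{B} for this class is given in
\cite{Eli}.

\section{The two identities for 132-avoiding permutations}\label{sec:132}

We will assemble a 132-pair into an element of $\S_n(132)$ in three
ways. Comparing the first two gives \eqref{B}, and the third gives
\eqref{A}.

\begin{prop}\label{prop:132B}
The polynomials $P_n^{132}$ satisfy \eqref{B}. Moreover, for each
$n\ge1$ there are as many marked permutations as 132-pairs.
\end{prop}

\begin{proof}
For a 132-pair $(\alpha,\beta)$, define
\begin{align*}
L(\alpha,\beta)&=(\alpha_1+b,\ \ldots,\ \alpha_a+b,\ \ n,\ \
\beta_1,\ \ldots,\ \beta_b),\\
R(\alpha,\beta)&=(\alpha_1+b+1,\ \ldots,\ \alpha_a+b+1,\ \
\beta_1,\ \ldots,\ \beta_b,\ \ b+1).
\end{align*}
A permutation in $\S_n$ avoids 132 exactly when every entry before $n$
exceeds every entry after $n$, and the words on the two sides of $n$
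both avoid 132. This classical decomposition says that $L$ is a
bijection from 132-pairs to $\S_n(132)$. So is $R$, because
$R(\alpha,\beta)=L(\beta^{-1},\alpha^{-1})^{-1}$.

In passing from $L(\alpha,\beta)$ to $R(\alpha,\beta)$, each entry
coming from $\alpha$ grows by one and stays in place, while each entry
coming from $\beta$ keeps its value and moves one place to the left. In
both cases, value minus position goes up by one. So each of these $n-1$
entries gives a weak excedance in $L$ if and only if it gives an
excedance in $R$. The remaining entry of $L$ is $n$, which always gives
a weak excedance. The remaining entry of $R$ is in the last position,
which is never an excedance. Therefore
$$\fp(L(\alpha,\beta))+\exc(L(\alpha,\beta))=\exc(R(\alpha,\beta))+1,$$
and \eqref{B} follows.

Now sum this equation over all 132-pairs. The excedances cancel, and we
find that $\sum_{\pi\in\S_n(132)}\fp(\pi)$ is the number of 132-pairs.
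\end{proof}

For the third construction, draw a permutation $\pi$ as an array with a
cross in row $i$ and column $\pi_i$ for each $i$, numbering rows from
the top and columns from the left. The \emph{$d$-corner} of the array
is its upper-left $d\times d$ square. A cross lies \emph{beyond $d$} if
its row and its column both exceed $d$. Note that the first cross of an
occurrence of 132 is above and to the left of the other two.

\begin{prop}\label{prop:132A}
The polynomials $P_n^{132}$ satisfy \eqref{A}.
\end{prop}

\begin{proof}
Given a 132-pair $(\alpha,\beta)$, take the largest
$d\in\{0,\ldots,b\}$ for which the $d$-corner of $\beta$ is empty. The
crosses of $\beta$ beyond $d$ form an increasing sequence. Indeed, if
there are any, then $d<b$ and the $(d+1)$-corner contains a cross $c$.
This cross is above and to the left of every other cross beyond $d$. So
a decreasing pair beyond $d$ could not include $c$, and would form a
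132 with it.

Insert $a+1$ new rows after row $d$ of $\beta$ and $a+1$ new columns
after column $d$. Where they intersect, place the array of
$\alpha\oplus1$, which we call the \emph{block}
(Figure~\ref{fig:ins}). Let $\pi$ be the resulting permutation, and
mark the fixed point $k=d+a+1$, the last cross of the block. The rows
and the columns of $\beta$ have been renumbered by one and the same
increasing map, and the same is true for $\alpha$. Hence \eqref{add}
holds. Also, since the $d$-corner is empty,
\begin{equation}\label{corner}
\text{the crosses in the $k$-corner of $\pi$ are exactly those of the
block.}
\end{equation}

Suppose that $\pi$ has an occurrence of 132. As $\beta$ has none, it
uses a cross of the block. By \eqref{corner}, its first cross is then
in the block, and so all three crosses lie beyond $d$. But the crosses
of $\pi$ beyond $d$ form a copy of $\alpha$ followed by an increasing
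sequence of larger entries, and this avoids 132. Thus
$\pi\in\S_n(132)$.

By \eqref{corner}, the marked permutation $(\pi,k)$ determines the
block, hence $\alpha$, and deleting the rows and columns of the block
returns $\beta$. So $(\alpha,\beta)\mapsto(\pi,k)$ is injective. By the
count in Proposition~\ref{prop:132B}, it is a bijection.
\end{proof}

\begin{figure}[hbt]
$$
\begin{array}{|cc|ccc|}\hline
\cdot&\cdot&\times&\cdot&\cdot\\
\cdot&\cdot&\cdot&\times&\cdot\\ \hline
\cdot&\times&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\times\\
\times&\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}
\qquad\longmapsto\qquad
\begin{array}{|cc|ccc|ccc|}\hline
\cdot&\cdot&\cdot&\cdot&\cdot&\times&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\times&\cdot\\ \hline
\cdot&\cdot&\cdot&\times&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\times&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\otimes&\cdot&\cdot&\cdot\\ \hline
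\cdot&\times&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\times\\
\times&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}
$$
\caption{\label{fig:ins} For $\alpha=21$ and $\beta=34251$ we get
$d=2$, $\pi=67435281$ and $k=5$.}
\end{figure}

Theorem~\ref{th:main} now follows from Lemma~\ref{lem:unique} and
Propositions \ref{prop:321}, \ref{prop:132B} and~\ref{prop:132A}.

Removing the block is the permutation counterpart of cutting a Dyck
path at a centered tunnel. That operation was introduced in \cite{Eli}
for the case $q=1$. It reappears in \cite{ED}, and in \cite{EP}, where
it also serves to reduce to derangements. The number $d$ is the
\emph{rank} of $\beta$ in the sense of \cite{EP}; see also \cite{Rei}.

\section{Some further remarks}

The generating function found in \cite{Eli} was not needed above, but
it can be read off from the two identities. Let
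$F=\sum_{n\ge0}P^\sigma_n(x,q)t^n$. Identity \eqref{A} says that
$\partial F/\partial x=tF^2$, so $F=1/(K-xt)$ for some series $K$ in
$q$ and $t$ with $K|_{t=0}=1$. Identity \eqref{B} becomes
$$\frac1{K-qt}-1=q\left(\frac1{K-t}-1\right),$$
which simplifies to $(K-t)(K-qt)=K-(1+q)t$. Solving for $K$, we get
$$F=\frac{2}{1+t(1+q-2x)+\sqrt{1-2t(1+q)+t^2(1-q)^2}}.$$

Our argument never maps one class to the other. For an explicit
bijection, and for the refinement by longest increasing subsequences
and rank, we refer the reader to \cite{EP}.

\end{document}
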